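\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf A Short Proof of the Sharp Regularity of Two Coupled Second Order Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
Deng, Kuang, Liu and Zhang determined the analyticity and Gevrey regularity of two second order evolution equations coupled through their velocities, only one of which is damped. We give an elementary proof of their theorems and of the optimality of their orders. The characteristic quartic is written as a product of two real quadratics. Comparing coefficients gives one inequality that covers all parameter regions, and Schur's triangular form converts it into a bound on the semigroup. The regularity index turns out to be the minimum of $1$ and four explicit ratios, one of which drops out when the wave speeds coincide.

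\medskip
\noindent{\it Keywords. Indirect damping; Analytic semigroup; Gevrey class; Dissipative matrix}

\medskip
\noindent{\bf MSC (2020)}: 35B65, 35L90, 47D06}

\section{Introduction}

Throughout, $A$ is a self-adjoint operator on a complex Hilbert space $H$. It is positive definite, that is, $\sigma(A)\subseteq[s_0,\infty)$ for some $s_0>0$. Our subject is the system
\begin{equation}\label{system}
\left\{\begin{aligned}
u_{tt}&=-aA^\gamma u+bA^\alpha y_t,\\
y_{tt}&=-Ay-bA^\alpha u_t-kA^\beta y_t,
\end{aligned}\right.
\end{equation}
with constants $a,k>0$, $b\in\mathbb R\setminus\{0\}$, and exponents in
\[
E=\Big\{(\alpha,\beta,\gamma)\ \Big|\ 0\le\alpha\le\tfrac{\gamma+1}2,\ \ 0\le\beta\le1,\ \ \tfrac12\le\gamma\le2\Big\}.
\]
The wave speeds are called \emph{identical} if $(a,\gamma)=(1,1)$, and \emph{different} otherwise. In both cases Deng, Kuang, Liu and Zhang \cite{DKLZ} found regions of $E$ where the semigroup of \eqref{system} is analytic or of an optimal Gevrey class. The purpose of this paper is to prove their results by a much shorter argument.

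The question goes back to the directly damped equation $u_{tt}+Au+A^\theta u_t=0$. Its semigroup is analytic for $\frac12\le\theta\le1$ and of Gevrey class $\delta>\frac1{2\theta}$ for $0<\theta<\frac12$; see Chen and Triggiani \cite{CT1,CT2}. Russell \cite{Russell} asked for comparable results under indirect damping. Hao, Liu and Yong \cite{HLY} obtained them for a hyperbolic equation coupled to a parabolic one. For \eqref{system}, stability in $E$ was settled by Hao, Kuang, Liu and Yong \cite{HKLY}, and larger $\alpha$ was treated by Han, Kuang, Liu and Zhang \cite{HKLZ}.

The only earlier proof of the theorems of \cite{DKLZ} known to us is the original one. Following \cite{HLY}, it bounds the resolvent on the imaginary axis by contradiction, with a separate chain of multipliers and interpolation inequalities for each region. Optimality is read from root expansions, produced by a symbolic algorithm on a partition of the parameters into several dozen cells.

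We use the spectral theorem to replace the generator by a family of dissipative $4\times4$ matrices, and then make two observations.
\begin{itemize}
\item For a dissipative matrix $M$, the eigenvalues alone control $\|Me^{tM}\|$ (Lemma \ref{lem:matrix}).
\item Write the characteristic polynomial as $(z^2+d_1z+m_1)(z^2+d_2z+m_2)$ with $d_1\le d_2$. Then $1/d_1$ is at most a sum of four simple terms (Lemma \ref{lem:factor}), and these terms give the four Gevrey orders of \cite{DKLZ}.
\end{itemize}
Both observations use classical ideas. Triangular forms whose off-diagonal entries are dominated by the real parts of the diagonal come from Kreiss's matrix theorem \cite{Kreiss}, and a resolvent counterpart of Lemma \ref{lem:matrix} is due to Davies and Simon \cite{DS}. Identity \eqref{orlando} is the quartic case of Orlando's formula for Hurwitz determinants \cite[Chapter XV]{Gantmacher}. We prove what we need of them. Apart from linear algebra, we quote only the spectral theorem and the textbook facts in Lemma \ref{lem:standard}.

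Section \ref{sec:pre} states the theorems and reduces them to an eigenvalue bound. That bound is proved in Section \ref{sec:diff} for different speeds and in Section \ref{sec:same} for identical speeds. Section \ref{sec:eigen} proves optimality and corrects a non-differentiability assertion of \cite{DKLZ} on one face of $E$. Examples and a summary follow in Sections \ref{sec:app} and \ref{sec:concl}.

\section{Preliminaries and main results}\label{sec:pre}

The energy space is $\cH=\cD(A^{\gamma/2})\times H\times\cD(A^{1/2})\times H$, normed by
\[
\|(u,v,y,w)\|_\cH^2=a\|A^{\gamma/2}u\|^2+\|v\|^2+\|A^{1/2}y\|^2+\|w\|^2 .
\]
For $U=(u,u_t,y,y_t)$, system \eqref{system} reads $U'=\cA U$, where
\[
\cA(u,v,y,w)=\big(v,\ -aA^\gamma u+bA^\alpha w,\ w,\ -Ay-bA^\alpha v-kA^\beta w\big)
\]
on the maximal domain $\{U\in\cH\mid\cA U\in\cH\}$.

\begin{definition}
A $C_0$-semigroup $e^{\cA t}$ is \emph{differentiable} if all its orbits are differentiable for $t>0$. It is of \emph{Gevrey class} $\delta>1$ if it is infinitely differentiable and, for every compact $\mathcal K\subset(0,\infty)$ and every $r>0$, there is a constant $C$ with
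\begin{equation}\label{gevrey}
\|\cA^ne^{\cA t}\|\le Cr^n(n!)^\delta,\qquad t\in\mathcal K,\ n\ge0 .
\end{equation}
It is \emph{analytic} if it extends to a holomorphic semigroup on a sector $|\arg t|<\theta$ that is strongly continuous at $0$ in every smaller sector.
\end{definition}

We write $\vee$ and $\wedge$ for maximum and minimum, and put
\[
\omega=1\vee\gamma,\qquad \kappa=\omega-\gamma=(1-\gamma)\vee0,\qquad
\Gamma=\omega+\kappa=\gamma\vee(2-\gamma).
\]
When $2\alpha>\omega$ we have $4\alpha-\gamma-1>0$, and we put
\[
\beta_0=\frac{4\alpha^2-2\alpha\gamma}{4\alpha-\gamma-1}=\alpha+\frac{\alpha(1-\gamma)}{4\alpha-\gamma-1}.
\]

For different speeds, let $R(\gamma)$ consist of the points of $E$ with
\[
\beta>0,\qquad 0<2\alpha-\beta<\gamma,\qquad 2\alpha+\beta>\Gamma,
\]
together with the point $(\frac{\gamma+1}2,1,\gamma)$ when $\gamma\le1$. Its subregions are given by
\begin{align*}
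R_1(\gamma)&:\quad 4\alpha-2\beta\ge\gamma,\quad 2\beta\ge2\alpha+\kappa;\\
R_2(\gamma)&:\quad 4\alpha-2\beta<\gamma,\quad 2\beta\ge\Gamma;\\
R_3(\gamma)&:\quad 2\alpha\le\omega,\quad 2\beta<\Gamma;\\
R_4(\gamma)&:\quad 2\alpha>\omega,\quad 2\beta<2\alpha+\kappa,\quad \gamma>1\text{ and }\beta>\beta_0;\\
R_5(\gamma)&:\quad 2\alpha>\omega,\quad 2\beta<2\alpha+\kappa,\quad \gamma\le1\text{ or }\beta\le\beta_0.
\end{align*}
For identical speeds, let $\tilde R$ consist of the points $(\alpha,\beta)\in[0,1]^2$ with $\beta>0$ and $0<2\alpha-\beta<1$, together with $(1,1)$. Its subregions are given by
\begin{align*}
\tilde R_1&:\ \ \alpha\le\beta,\ \ 2\alpha-\beta\ge\tfrac12; &
\tilde R_2&:\ \ \alpha\le\beta,\ \ 2\alpha-\beta<\tfrac12;\\
\tilde R_3&:\ \ \alpha>\beta,\ \ \alpha\le\tfrac12; &
\tilde R_4&:\ \ \alpha>\beta,\ \ \alpha>\tfrac12.
\end{align*}
These are the regions of \cite{DKLZ}. For $\gamma>1$, the condition $2\alpha>\gamma$ is not displayed in the definition of $R_5(\gamma)$ given there. It is used in the proof there, and without it the regions would overlap.

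The next two statements are the main theorems of \cite{DKLZ}.

\begin{theorem}\label{thm:diff}
Suppose $(a,\gamma)\ne(1,1)$. Then $e^{\cA t}$ is analytic in $R_1(\gamma)$. In the other four regions it is of every Gevrey class $\delta>1/\mu$, where
\[
\mu=\begin{cases}
2(2\alpha-\beta)/\gamma&\text{in }R_2(\gamma),\\
2(2\alpha+\beta-\Gamma)/\gamma&\text{in }R_3(\gamma),\\
\beta/\alpha&\text{in }R_4(\gamma),\\
2(\beta+\gamma-2\alpha)/(\gamma+1-2\alpha)&\text{in }R_5(\gamma).
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:same}
Suppose $(a,\gamma)=(1,1)$. Then $e^{\cA t}$ is analytic in $\tilde R_1$. In the other three regions it is of every Gevrey class $\delta>1/\mu$, where
\[
\mu=\begin{cases}
2(2\alpha-\beta)&\text{in }\tilde R_2,\\
2\beta&\text{in }\tilde R_3,\\
(1+\beta-2\alpha)/(1-\alpha)&\text{in }\tilde R_4.
\end{cases}
\]
\end{theorem}

All these values come from one formula. With $\nu=\omega\vee2\alpha$, define on $E$
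\[
\mu_2=\frac{2(2\alpha-\beta)}\gamma,\qquad
\mu_3=\frac{2(2\alpha+\beta-\Gamma)}\gamma,\qquad
\mu_4=\frac{2\beta}\nu,\qquad
\mu_5=\frac{2(\beta+\gamma-\nu)}{\gamma+1-\nu}.
\]
The last denominator is positive except on the face $2\alpha=\gamma+1$, where we set $\mu_5=+\infty$. The regularity index is
\begin{equation}\label{index}
\mu_*=\begin{cases}
\min\{1,\mu_2,\mu_3,\mu_4,\mu_5\}&\text{if }(a,\gamma)\ne(1,1),\\
\min\{1,\mu_2,\mu_4,\mu_5\}&\text{if }(a,\gamma)=(1,1).
\end{cases}
\end{equation}
Our estimates involve only $\mu_*$. The regions record which entry of the minimum is smallest.

We now pass to matrices. For $s\ge s_0$ let
\[
P=as^\gamma,\qquad Q=s,\qquad B=b^2s^{2\alpha},\qquad d=ks^\beta,\qquad N=P+Q+B,
\]
\[
M(s)=\begin{pmatrix}
0&\sqrt P&0&0\\
-\sqrt P&0&0&bs^\alpha\\
0&0&0&\sqrt Q\\
0&-bs^\alpha&-\sqrt Q&-d
\end{pmatrix}.
\]
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $s$. For instance, $N\asymp s^\nu$ and $|P-Q|\lesssim s^\omega$.

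By the spectral theorem we may take $H=L^2(X)$, with $A$ the multiplication by a function $s(\cdot)$ whose essential range is $\sigma(A)$. The map $(u,v,y,w)\mapsto(\sqrt P\,u,v,\sqrt Q\,y,w)$ is unitary from $\cH$ onto $L^2(X;\mathbb C^4)$. It turns $\cA$ into multiplication by $M(s(\cdot))$ on its maximal domain.

Since $M+M^*\le0$, multiplication by $e^{tM}$ is a contraction semigroup, strongly continuous by dominated convergence. Its Laplace transform at $1$ is multiplication by $(1-M)^{-1}$, so its generator is $\cA$. Multiplication by a continuous matrix function $F(s(\cdot))$ has norm $\sup_{\sigma(A)}\|F\|$. Hence
\begin{equation}\label{norm}
\|\cA^ne^{\cA t}\|=\sup_{s\in\sigma(A)}\|M(s)^ne^{tM(s)}\|,
\end{equation}
where the operator on the left is everywhere defined and bounded exactly when the supremum is finite.

Three lemmas complete the reduction. The first is standard; see \cite[Sections 2.4 and 2.5]{Pazy}, applied to a shift of the generator.

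\begin{lemma}\label{lem:standard}
A $C_0$-semigroup $e^{\cA t}$ is differentiable if and only if $\cA e^{\cA t}$ is everywhere defined and bounded for each $t>0$. It is then infinitely differentiable, and $\cA^ne^{\cA t}=(\cA e^{\cA t/n})^n$. It is analytic if and only if, in addition, $\sup_{0<t\le1}t\|\cA e^{\cA t}\|<\infty$.
\end{lemma}

\begin{lemma}\label{lem:matrix}
There is an absolute constant $C_0$ such that every $4\times4$ matrix $M$ with $M+M^*\le0$ satisfies
\[
\|Me^{tM}\|\le C_0\max_{z\in\sigma(M)}|z|\,e^{-t|\Re z|/2},\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
After a unitary change of basis, $M=(M_{jl})$ is upper triangular, with its eigenvalues $z_j$ on the diagonal in any prescribed order. Put $\rho_j=-\Re z_j\ge0$ and choose the order $\rho_1\ge\dots\ge\rho_4$. The $2\times2$ principal minors of $-(M+M^*)$ are nonnegative, so
\[
|M_{jl}|\le2\sqrt{\rho_j\rho_l}\le2\rho_j\qquad(j<l).
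\]
For a unit vector $x$, the function $f(t)=Me^{tM}x$ solves $f'=Mf$, and $|f_j(0)|\le|z_j|+6\rho_j\le7|z_j|$. Variation of constants in the $j$th equation gives
\[
|f_j(t)|\le7|z_j|e^{-\rho_jt}+2\rho_j\sum_{l>j}\int_0^te^{-\rho_j(t-\tau)}|f_l(\tau)|\,d\tau .
\]
Let $\phi_j(t)=\max_{l\ge j}|z_l|e^{-\rho_lt/2}$. By the ordering,
\[
\phi_l(\tau)\le\phi_j(\tau)\le e^{\rho_j(t-\tau)/2}\phi_j(t)\qquad(l>j,\ \tau\le t).
\]
Thus, if $|f_l|\le K\phi_l$ for all $l>j$, then $|f_j|\le(7+12K)\phi_j$. Induction from $j=4$ down to $j=1$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $0<\mu\le1$, and suppose that
\begin{equation}\label{roots}
|z|^\mu\lesssim1+|\Re z|\qquad\text{for all }s\ge s_0\text{ and }z\in\sigma(M(s)).
\end{equation}
Then
\begin{equation}\label{smoothing}
\|\cA e^{\cA t}\|\le Ct^{-1/\mu},\qquad0<t\le1 .
\end{equation}
Consequently $e^{\cA t}$ is of every Gevrey class $\delta>1/\mu$, and it is analytic if $\mu=1$.
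\end{lemma}

\begin{proof}
With $\rho=|\Re z|$ we have, uniformly in $0<t\le1$,
\[
|z|e^{-\rho t/2}\lesssim t^{-1/\mu}(1+\rho t)^{1/\mu}e^{-\rho t/2}\lesssim t^{-1/\mu}.
\]
So Lemma \ref{lem:matrix} and \eqref{norm} give \eqref{smoothing}, and Lemma \ref{lem:standard} gives analyticity when $\mu=1$. Let $0<t_0\le1$, $t\ge t_0$ and $n\ge1$. By contractivity and $n^n\le e^nn!$,
\[
\|\cA^ne^{\cA t}\|\le\|\cA e^{\cA t_0/n}\|^n\le C^n(n/t_0)^{n/\mu}\le L^n(n!)^{1/\mu},\qquad L=C(e/t_0)^{1/\mu}.
\]
This implies \eqref{gevrey} for all $\delta>1/\mu$ and $r>0$.
\end{proof}

\section{Different wave speeds}\label{sec:diff}

To prove Theorem \ref{thm:diff} we verify \eqref{roots} with $\mu=\mu_*$ and then evaluate $\mu_*$. The two lemmas of this section hold for identical speeds as well.

The characteristic polynomial of $M(s)$ is
\[
(z^2+P)(z^2+dz+Q)+Bz^2=z^4+dz^3+Nz^2+dPz+PQ .
\]
It is real, and its roots are nonzero and lie in $\Re z\le0$. For each $s$ we may therefore fix a real factorization
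\[
(z^2+d_1z+m_1)(z^2+d_2z+m_2),\qquad0\le d_1\le d_2,\quad m_1,m_2>0 .
\]
Comparing coefficients gives
\begin{equation}\label{vieta}
d_1+d_2=d,\qquad m_1+m_2+d_1d_2=N,\qquad d_1m_2+d_2m_1=dP,\qquad m_1m_2=PQ .
\end{equation}
In particular,
\begin{equation}\label{easy}
d/2\le d_2\le d,\qquad m_1,m_2\le N,\qquad m_1\le2P,\qquad d_1d_2\le\frac{d^2P}{4Q}.
\end{equation}
The last bound is the arithmetic--geometric mean inequality applied to the third relation in \eqref{vieta}.

\begin{lemma}\label{lem:factor}
For every $s\ge s_0$,
\begin{gather}
d_1d_2\big[d^2P+(m_1-m_2)^2\big]=d^2PB,\label{orlando}\\
0\le(m_1-m_2)^2-(P-Q)^2\le2B(m_1+m_2),\label{gap}\\
\frac1{d_1}\le\frac dB+\frac{(P-Q)^2}{dPB}+\frac4d+\frac{2m_2}{dP}.\label{key}
\end{gather}
\end{lemma}

\begin{proof}
The first and third relations in \eqref{vieta} give
\begin{equation}\label{convex}
d(P-m_1)=d_1(m_2-m_1),\qquad d(P-m_2)=d_2(m_1-m_2).
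\end{equation}
The second and fourth give $(P-m_1)(P-m_2)=P(d_1d_2-B)$. Multiplying the two equations in \eqref{convex} therefore yields \eqref{orlando}.

It follows that $0<d_1d_2\le B$, so $P+Q\le m_1+m_2\le P+Q+B$. Since $m_1m_2=PQ$, the middle member of \eqref{gap} equals $(m_1+m_2)^2-(P+Q)^2$, and \eqref{gap} follows. Finally, by \eqref{orlando},
\[
\frac1{d_1}\le\frac d{d_1d_2}=\frac dB+\frac{(m_1-m_2)^2}{dPB}.
\]
Inserting \eqref{gap} and $m_1\le2P$ gives \eqref{key}.
\end{proof}

\begin{proposition}\label{prop:main}
Let $(a,\gamma)\ne(1,1)$ and $\mu_*>0$. Then \eqref{roots} holds with $\mu=\mu_*$.
\end{proposition}

\begin{proof}
A real root satisfies \eqref{roots} because $\mu\le1$. A nonreal root of the $j$th factor has $|z|^2=m_j$ and $|\Re z|=d_j/2$. So it suffices to show that $m_j^{\mu/2}\lesssim1+d_j$ for $j=1,2$. For $j=2$, the inequality $\mu\le\mu_4$ gives
\[
m_2^{\mu/2}\le N^{\mu/2}\lesssim d\le2d_2 .
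\]

For $j=1$, multiply \eqref{key} by $m_1^{\mu/2}$. Use $m_1\le2P$ in the first two terms and $m_1\le N$ in the third. In the fourth, use
\[
m_1^{\mu/2}m_2=(PQ)^{\mu/2}m_2^{1-\mu/2}\le(PQ)^{\mu/2}N^{1-\mu/2}.
\]
As $2\omega-\gamma=\Gamma$, the result is
\begin{equation}\label{four}
\frac{m_1^{\mu/2}}{d_1}\lesssim
s^{\frac{\mu\gamma}2-(2\alpha-\beta)}
+s^{\frac{\mu\gamma}2-(2\alpha+\beta-\Gamma)}
+s^{\frac{\mu\nu}2-\beta}
+s^{\frac\mu2(\gamma+1-\nu)-(\beta+\gamma-\nu)} .
\end{equation}
The first three exponents are nonpositive because $\mu\le\mu_2,\mu_3,\mu_4$. If $2\alpha<\gamma+1$, so is the fourth, because $\mu\le\mu_5$. If $2\alpha=\gamma+1$ and $\beta=1$, the fourth is zero. In these cases $m_1^{\mu/2}\lesssim d_1$.

There remains the case $2\alpha=\gamma+1$, $\beta<1$, which Theorems \ref{thm:diff} and \ref{thm:same} do not need. Here $N\asymp PQ\asymp s^{\gamma+1}$, and \eqref{easy} shows that $m_1$ and $d_1d_2$ are $o(N)$ as $s\to\infty$. Hence $m_2/N\to1$, and $m_1=PQ/m_2$ is bounded.
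\end{proof}

All that is left is to compare the entries of \eqref{index}. Write $\hat\mu=\mu_4\wedge\mu_5$.

\begin{lemma}\label{lem:compare}
If $2\alpha=\gamma+1$, then $\mu_*=1\wedge\mu_4=1\wedge\frac\beta\alpha$. If $2\alpha<\gamma+1$, then:
\begin{enumerate}
\item[\rm(a)] $\mu_2\ge1\iff4\alpha-2\beta\ge\gamma$, \ and \ $\mu_3\ge\mu_2\iff2\beta\ge\Gamma$;
\item[\rm(b)] $\hat\mu\ge1\iff2\beta\ge\Gamma\vee(2\alpha+\kappa)$;
\item[\rm(c)] $\mu_3\le\hat\mu$ when $2\alpha\le\omega$, \ and \ $\mu_3\ge\hat\mu$ when $2\alpha\ge\omega$;
\item[\rm(d)] when $2\alpha>\omega$, \ $\mu_5\le\mu_4\iff\beta\le\beta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $2\alpha=\gamma+1$, then $\mu_2\ge2$, and $\Gamma\le\gamma+1$ gives $\mu_3\ge2\beta/\gamma\ge\mu_4$. This proves the first claim.

Parts (a) and (d) follow by clearing denominators. For (b), the inequality $\mu_4\ge1$ means $2\beta\ge\nu$, and $\mu_5\ge1$ means $2\beta\ge\nu+1-\gamma$. Together they say $2\beta\ge\nu+\kappa=\Gamma\vee(2\alpha+\kappa)$.

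For (c), note that $\mu_3$ increases with $\alpha$, while $\mu_4$ and $\mu_5=2-\frac{2(1-\beta)}{\gamma+1-\nu}$ are nonincreasing in $\alpha$. So it suffices to check that $\mu_3=\hat\mu$ at $2\alpha=\omega$. There $\mu_3=\mu_4\le2\beta=\mu_5$ if $\gamma\ge1$, and $\mu_3=\mu_5\le2\beta=\mu_4$ if $\gamma\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
The stated values of $\mu$ are positive by the definition of $R(\gamma)$. By Proposition \ref{prop:main} and Lemma \ref{lem:criterion}, it suffices to show that $\mu_*=1$ in $R_1(\gamma)$ and $\mu_*=\mu_j$ in $R_j(\gamma)$ for $2\le j\le5$. The point $(\frac{\gamma+1}2,1,\gamma)$ with $\gamma\le1$ lies only in $R_1(\gamma)$, and there $\mu_*=1\wedge\frac1\alpha=1$. Every other point of $R(\gamma)$ has $2\alpha<\beta+\gamma\le\gamma+1$, so (a)--(d) apply.

In $R_1(\gamma)$ we have $\gamma\le4\alpha-2\beta\le2\beta-2\kappa$, so $2\beta\ge\Gamma$. Thus $\mu_3\ge\mu_2\ge1$ and $\hat\mu\ge1$.

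In $R_2(\gamma)$ we have $2\alpha+\kappa<\beta+\Gamma/2\le2\beta$. Thus $\mu_2\le\mu_3$ and $\mu_2<1\le\hat\mu$.

In $R_3(\gamma)$, parts (a)--(c) give $\mu_3<\mu_2$ and $\mu_3\le\hat\mu<1$.

In $R_4(\gamma)\cup R_5(\gamma)$ we have $4\alpha-2\beta>2\alpha-\kappa>\gamma$. Thus $\hat\mu<1\le\mu_2$ and $\hat\mu\le\mu_3$, so $\mu_*=\hat\mu$. For $\gamma>1$, part (d) finishes the proof. For $\gamma\le1$, the inequality $\mu_4<\mu_5$ would give $\beta>\beta_0\ge\alpha$ and hence $\hat\mu=\beta/\alpha>1$. So $\hat\mu=\mu_5$.
\end{proof}

\section{Identical wave speeds}\label{sec:same}

If $a=\gamma=1$, then $P=Q$, and the second term of \eqref{key} vanishes. The second term of \eqref{four} is then absent, and it was the only place where $\mu\le\mu_3$ was used. Hence \emph{Proposition \ref{prop:main} also holds for $(a,\gamma)=(1,1)$}, with $\mu_*=\min\{1,\mu_2,\hat\mu\}$.

\begin{proof}[Proof of Theorem \ref{thm:same}]
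Again we only have to evaluate $\mu_*$. Now $\omega=\Gamma=1$ and $\kappa=0$, and $\hat\mu=2\beta$ whenever $\alpha\le\frac12$.

The regions $\tilde R_1$ and $\tilde R_4$ coincide with $R_1(1)$ and $R_5(1)$. There the minimum was attained by $1$ and by $\mu_5$, respectively, so omitting $\mu_3$ does not change it.

In $\tilde R_2$ we have $\mu_2<1$ and $\mu_2\le2\beta$. Either $\alpha\le\frac12$ and $\hat\mu=2\beta$, or $\beta\ge\alpha>\frac12$ and $\hat\mu\ge1$ by Lemma \ref{lem:compare}(b). So $\mu_*=\mu_2$.

In $\tilde R_3$ we have $\hat\mu=2\beta<1\wedge\mu_2$, so $\mu_*=2\beta$.
\end{proof}

\begin{remark}
The resolvent bounds through which \cite{DKLZ} proceeds follow from \eqref{smoothing} by a standard argument. Let $s\in\sigma(A)$, $\lambda\in\mathbb R$ and $(i\lambda-M(s))x=f$. Then, for $0<t\le1$,
\[
|x|\le|e^{tM}x|+t|f|,\qquad|\lambda|\,|e^{tM}x|\le Ct^{-1/\mu}|x|+|f| .
\]
For $|\lambda|\ge2C$, the choice $t=(2C/|\lambda|)^\mu$ gives $|x|\le2(t+|\lambda|^{-1})|f|$. Hence $\|(i\lambda-\cA)^{-1}\|=O(|\lambda|^{-\mu})$ as $|\lambda|\to\infty$.
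\end{remark}

\section{Asymptotic behavior of eigenvalues}\label{sec:eigen}

The same factorization shows that $\mu_*$ cannot be improved. In this section the speeds may be different or identical, and all asymptotic statements refer to $s\to\infty$.

\begin{lemma}\label{lem:slow}
If $\mu_*<1$, then for large $s$ the matrix $M(s)$ has an eigenvalue $z=z(s)$ such that $|z|\to\infty$ and $|\Re z|\lesssim|z|^{\mu_*}$.
\end{lemma}

\begin{proof}
It suffices to find $j=j(s)$ with $m_j\to\infty$ and $d_j\lesssim m_j^{\mu_*/2}$. Indeed, then $d_j^2=o(m_j)$, so the $j$th factor has nonreal roots, with $|z|^2=m_j$ and $|\Re z|=d_j/2$.

\smallskip
\textbf{Case (i): $\mu_*=\mu_4$.} Here $2\beta<\nu$, so $d_1d_2\le d^2=o(N)$. Let $m_j$ be the larger of $m_1,m_2$. By \eqref{vieta}, $m_j\asymp N$, and $d_j\le d\asymp N^{\mu_4/2}$.

\smallskip
\textbf{Case (ii): $\mu_*=\mu_5$.} Here $2\beta+\gamma-1<\nu<\gamma+1$, so $d_1d_2=o(N)$ by \eqref{easy}. The larger of $m_1,m_2$, say $m_l$, again satisfies $m_l\asymp N$. For the other index $j$, relations \eqref{vieta} give
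\[
m_j=\frac{PQ}{m_l}\asymp s^{\gamma+1-\nu},\qquad
d_j\le\frac{dP}{m_l}\asymp s^{\beta+\gamma-\nu}\asymp m_j^{\mu_5/2}.
\]

\textbf{Case (iii): $\mu_*<\hat\mu$.} Then $2\alpha<\gamma+1$ by Lemma \ref{lem:compare}. Put $W=d^2P+(m_1-m_2)^2$. From \eqref{orlando}, $d_2\ge d/2$ and \eqref{convex} we get
\[
d_1\le\frac{2dPB}W,\qquad
\frac{|m_1-P|}P=\frac{d_1|m_1-m_2|}{dP}\le\frac{2B}{\sqrt W}.
\]
If $\mu_*=\mu_2$, we use $W\ge d^2P$. This gives $d_1\lesssim P^{\mu_2/2}$. It also gives $B=o(\sqrt W)$, since $\mu_2<1$ means $2\alpha<\beta+\gamma/2$.

Otherwise the speeds are different and $\mu_*=\mu_3$. By \eqref{gap}, $W\ge(P-Q)^2\asymp s^{2\omega}$. This gives $d_1\lesssim P^{\mu_3/2}$. It also gives $B=o(\sqrt W)$, since $2\alpha<\omega$ by Lemma \ref{lem:compare}(c).

In both situations $m_1/P\to1$, and we take $j=1$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $A$ be unbounded and $(\alpha,\beta,\gamma)\in E$.
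\begin{enumerate}
\item[\rm(i)] If $\mu_*=1$, then $e^{\cA t}$ is analytic.
\item[\rm(ii)] If $0<\mu_*<1$, then $e^{\cA t}$ is not analytic, and it is of Gevrey class $\delta$ if and only if $\delta>1/\mu_*$.
\item[\rm(iii)] If $\mu_*\le0$, then $e^{\cA t}$ is not differentiable.
\end{enumerate}
In particular, the orders in Theorems \ref{thm:diff} and \ref{thm:same} are optimal.
\end{theorem}

\begin{proof}
The positive assertions follow from Lemma \ref{lem:criterion} and Proposition \ref{prop:main}, as extended in Section \ref{sec:same}. Suppose that $\mu_*<1$ and that the semigroup is differentiable. Let $s\to\infty$ in $\sigma(A)$, and take $z$ from Lemma \ref{lem:slow}. By \eqref{norm} with $t=1$, there is a constant $K$ such that
\[
\|\cA^ne^{\cA}\|\ge|z|^n\exp(-K|z|^{\mu_*})\qquad\text{for all }n\ge1 .
\]
If $\mu_*\le0$, the right side is unbounded for $n=1$. This proves (iii).

If $\mu_*>0$, choose $n=\lfloor|z|^{\mu_*}\rfloor$, so that $n\le|z|^{\mu_*}\le2n$. For arbitrarily large $n$ we obtain
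\[
\|\cA^ne^{\cA}\|\ge e^{-2Kn}(n!)^{1/\mu_*}.
\]
Hence \eqref{gevrey} fails when $\delta\le1/\mu_*$ and $r<e^{-2K}$. Analyticity fails as well, since it would give \eqref{smoothing} with $\mu=1$ and thus every Gevrey class $\delta>1$.
\end{proof}

\begin{remark}
The optimality theorem of \cite{DKLZ} excludes $\delta<1/\mu_*$ and uses a sequence of eigenvalues of $A$. Theorem \ref{thm:sharp} also excludes $\delta=1/\mu_*$ and allows continuous spectrum.

It is further asserted in \cite[Sections 1 and 7]{DKLZ} that differentiability fails everywhere outside $R(\gamma)$, respectively $\tilde R$. Theorem \ref{thm:sharp} confirms this when $2\alpha<\gamma+1$, because the failure of any defining inequality makes an entry of \eqref{index} nonpositive. On the face $2\alpha=\gamma+1$ the assertion needs correction: there $\mu_*=1\wedge\frac\beta\alpha$ is positive whenever $\beta>0$. The eigenvalues that approach the imaginary axis on this face stay bounded, so they do not prevent smoothing.
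\end{remark}

\section{Applications}\label{sec:app}

We illustrate \eqref{index} on models from \cite[Section 6]{DKLZ}. Here $\Delta$ is the Dirichlet Laplacian on a smooth bounded domain, so $\Delta^2$ carries hinged boundary conditions.

\medskip
\noindent\textbf{Example 1.} A plate coupled to a damped membrane,
\[
u_{tt}=-a\Delta^2u+b(-\Delta)^\alpha y_t,\qquad
y_{tt}=\Delta y-b(-\Delta)^\alpha u_t-k(-\Delta)^\beta y_t,
\]
corresponds to $A=-\Delta$ and $\gamma=2$. Formula \eqref{index} gives
\[
\mu_*=\begin{cases}
2\alpha+\beta-2,&0\le\alpha\le1,\\[2pt]
\frac\beta\alpha\wedge\frac{2(2+\beta-2\alpha)}{3-2\alpha},&1<\alpha<\frac32,\\[2pt]
\frac{2\beta}3,&\alpha=\frac32 .
\end{cases}
\]
The semigroup is analytic only for $\alpha=\beta=1$.

\medskip
\noindent\textbf{Example 2.} For two plates coupled through $(-\Delta)^{1/2}$, take $A=\Delta^2$, $\gamma=1$ and $\alpha=\frac14$. Then $\mu_2=1-2\beta=-\mu_3$ and $\mu_4=\mu_5=2\beta$. If $a\ne1$, then $\mu_*\le0$, and the semigroup is never differentiable. If $a=1$, then $\mu_*=2\beta\wedge(1-2\beta)$, and Gevrey regularity holds exactly for $0<\beta<\frac12$.

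\section{Conclusion}\label{sec:concl}

For unbounded $A$, the number $\mu_*$ determines the regularity of \eqref{system} on all of $E$. Each Gevrey order comes from one term of inequality \eqref{key}, as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\hline
Term of \eqref{key}&Index&Different speeds&Identical speeds\\
\hline
$d/B$&$\mu_2$&$R_2(\gamma)$&$\tilde R_2$\\
$(P-Q)^2/(dPB)$&$\mu_3$&$R_3(\gamma)$&term vanishes\\
$4/d$&$\mu_4$&$R_4(\gamma)$&$\tilde R_3$\\
$2m_2/(dP)$&$\mu_5$&$R_5(\gamma)$&$\tilde R_4$\\
\hline
\end{tabular}
\end{center}

The curved boundary between $R_4(\gamma)$ and $R_5(\gamma)$ is the surface $\mu_4=\mu_5$. The gain in regularity at identical speeds comes from the vanishing of $P-Q$.

\begin{thebibliography}{99}

\bibitem{CT1} S. Chen and R. Triggiani, Proof of extensions of two conjectures on structural damping for elastic systems, \emph{Pacific J. Math.} 136 (1989), 15--55.

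\bibitem{CT2} S. Chen and R. Triggiani, Gevrey class semigroups arising from elastic systems with gentle dissipation: the case $0<\alpha<\frac12$, \emph{Proc. Amer. Math. Soc.} 110 (1990), 401--415.

\bibitem{DS} E. B. Davies and B. Simon, Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle, \emph{J. Approx. Theory} 141 (2006), 189--213.

\bibitem{DKLZ} C. Deng, Z. Kuang, Z. Liu and Q. Zhang, Regularity analysis for two coupled second order evolution equations, arXiv:2508.20624 (2025).

\bibitem{Gantmacher} F. R. Gantmacher, \emph{The Theory of Matrices}, Vol. 2, Chelsea, New York, 1959.

\bibitem{HKLZ} Z.-J. Han, Z. Kuang, Z. Liu and Q. Zhang, Stability and regularity of an abstract coupled hyperbolic system: a case of zero spectrum (2024).

\bibitem{HKLY} J. Hao, Z. Kuang, Z. Liu and J. Yong, Stability analysis for two coupled second order evolution equations (2025).

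\bibitem{HLY} J. Hao, Z. Liu and J. Yong, Regularity analysis for an abstract system of coupled hyperbolic and parabolic equations, \emph{J. Differential Equations} 259 (2015), 4763--4798; arXiv:1404.6084.

\bibitem{Kreiss} H.-O. Kreiss, \"Uber Matrizen die beschr\"ankte Halbgruppen erzeugen, \emph{Math. Scand.} 7 (1959), 71--80.

\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{Russell} D. L. Russell, A general framework for the study of indirect damping mechanisms in elastic systems, \emph{J. Math. Anal. Appl.} 173 (1993), 339--358.

\end{thebibliography}

\end{document}
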